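\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\We}{\mathrm{We}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eB}{\varepsilon_{\rm B}}
\newcommand{\pB}{p_{\rm B}}

\begin{document}
\title{Sum Rules for Drag Reduction by Bubble Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of drag reduction by oscillating bubbles contains a free parameter, the rate at which the oscillations absorb turbulent energy. We calculate this rate from the linear response of a bubble, using two sum rules that hold for every passive damping law. For radial oscillations the rate is proportional to the ratio of wall stress to ambient pressure, and its integral across the log-layer does not depend on the damping. These oscillations leave the von K\'arm\'an constant unchanged, and we estimate that they are far too weak to explain the experiments. For quadrupolar shape oscillations we find a closed formula in the Weber number, of the order of magnitude that the experiments require, together with the best possible upper bound. The resulting limits on drag reduction apply to any concentration profile and to a whole class of closures.
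\end{abstract}
\maketitle

\section{Introduction}

Air injection is among the few methods of reducing turbulent friction that can be used at sea, and it has been studied for half a century \cite{Ceccio,Murai}. A few percent of gas can lower the drag by tens of percent. The mechanism is still debated, and reliable rules for scaling laboratory results to ships are lacking \cite{Nikolaidou}.

Very small bubbles act through the density and viscosity of the mixture, and their effect is modest \cite{minute}. Larger bubbles can also oscillate, either radially or in shape. Radial oscillations give the mixture a bulk viscosity \cite{Taylor}, which Legner connected to drag reduction \cite{Legner}. Lo, L'vov and Procaccia \cite{LLP}, hereafter LLP, introduced these oscillations into the balance equations of wall turbulence and obtained the relative drag reduction
\begin{equation}
\DR\approx(1-\alpha+3\beta+2a)\,C\,,\qquad a\equiv A/b\ .
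\label{LLP}
\end{equation}
Here $C$ is the volume fraction, $\alpha$ and $\beta$ describe effects that exist also for rigid spheres, and $a$ measures the energy absorbed by the oscillations ($A$ and $b$ are the constants of Ref.~\cite{LLP}). With $\alpha=2$ and $\beta=0$, the experiments of Ref.~\cite{Kitagawa} are fitted by $a=2.5$. LLP took $a$ to be independent of the distance from the wall, expected it to depend on the Weber number, and left it undetermined. The theory is reviewed in Ref.~\cite{RMP}. We know of no calculation of $a$.

Two later developments guide the present work. The first is the evidence that deformability matters. In Taylor--Couette experiments strong drag reduction sets in at a Weber number of order unity \cite{vanGils}, and it nearly disappears when a surfactant makes the bubbles small \cite{Verschoof}. Simulations show the same trend \cite{Spandan}. The second concerns single bubbles. Risso and Fabre modelled a shape mode as a linear oscillator driven by turbulence \cite{Risso}, and Rivi\`ere and coworkers measured the damping and the forcing of this oscillator in simulations \cite{Riviere1,Riviere2}. Their aim was to describe deformation and breakup, but the same data determine the absorbed power.

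In this paper we calculate $a$ for both kinds of oscillation. The difficulty is that the damping of a bubble in turbulence has many sources and is poorly known. We get around it with the sum rules of passive linear systems. These are classical \cite{LL,Bernland}, and have been used, for example, to bound the extinction by dust grains \cite{Purcell} and the yield of vibration harvesters \cite{Langley}. What is new here is their combination with the scaling of wall turbulence, and the consequences for the drag.

In Sect.~\ref{response} we write the equations of the modes, and in Sect.~\ref{sums} we derive the sum rules and an optimal bound on the absorbed power. Section~\ref{bal} relates this power to the mean velocity profile. The main results are in Sect.~\ref{drag}. They are Eqs.~(\ref{radbound}) and (\ref{radsum}) for radial oscillations, Eqs.~(\ref{a2}) and (\ref{a2bound}) for shape oscillations, and the limits (\ref{ceiling}) and (\ref{budget}) on the drag reduction. In Sect.~\ref{summary} we discuss the assumptions on which they rest.

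\section{Linear response of a bubble}
\label{response}

Consider an incompressible liquid of density $\rho$ and viscosity $\mu$, carrying bubbles of radius $R=d/2$ and surface tension $\gamma$. As in LLP, the bubbles do not interact and their oscillations are small, so that the modes decouple. Each mode has a dimensionless amplitude $q(t)$ and is driven by a force $F(t)$, normalized so that $F\dot q$ is the power per unit bubble volume. For a time dependence $e^{st}$ we write
\begin{equation}
\dot q=G(s)F\,,\qquad \frac1{G(s)}=Ms+D(s)+\frac ks\ .
\label{mode}
\end{equation}
The inertia $M$ and the static stiffness $k$ are positive constants. All the losses, including memory effects, are contained in $D(s)$. We call the mode \emph{passive} if $D$ is analytic for $\re s>0$, is continuous with a positive real part for $\re s\ge0$, is real for real $s$, and satisfies $D(s)/s\to0$ as $s\to+\infty$.

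There are two kinds of modes.
\begin{itemize}
\item \emph{The radial mode} obeys the Rayleigh--Plesset equation \cite{Plesset},
\begin{equation}
\rho\Big(R\ddot R+\frac32\dot R^2\Big)=\pB-\frac{2\gamma}R-4\mu\frac{\dot R}R-p\ .
\end{equation}
Here $\pB$ is the gas pressure. The liquid pressure $p=\bar p+p'$ includes the Bernoulli term due to the slip of the bubble. With $q=-3\,\delta R/R$ and $F=p'$, linearization gives
\begin{equation}
F=\frac{\rho R^2}3\ddot q+\frac{4\mu}3\dot q-\frac{2\gamma}{3R}q+\pB'\ .
\label{RPlin}
\end{equation}
For a fixed mass of ideal gas, with uniform pressure and an isothermal boundary, the heat equation gives \cite{Prosperetti}
\begin{equation}
\bar\pB\,q=(1-sH)\,\pB'\,,\quad H=\sum_{n=1}^\infty\frac{w_n\tau_n}{1+s\tau_n}\ .
\label{gas}
\end{equation}
In this formula $\bar\pB=\bar p+2\gamma/R$, $\tau_n=R^2/(n^2\pi^2\chi)$ and $w_n=6(1-1/\Gamma)/(n\pi)^2$, where $\chi$ is the thermal diffusivity of the gas and $\Gamma$ its adiabatic index. Note that $\sum_nw_n=1-1/\Gamma<1$. Equations~(\ref{RPlin}) and (\ref{gas}) have the form (\ref{mode}), with
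\begin{eqnarray}
M_0&=&\frac{\rho R^2}3\,,\qquad k_0=\bar p+\frac{4\gamma}{3R}\,,\label{k0}\\
D_0&=&\frac{4\mu}3+\frac{\bar\pB H}{1-sH}\ .\label{D0}
\end{eqnarray}

\item \emph{The shape modes} are defined by the surface $r=R\,[1+\sum q_{\ell m}Y_\ell^m]$, with orthonormal real harmonics and $\ell\ge2$. A mode has kinetic energy $\rho R^5\dot q^2/[2(\ell+1)]$ and surface energy $\gamma R^2(\ell-1)(\ell+2)q^2/2$ \cite{Lamb}. Dividing by the volume of the bubble,
\begin{equation}
M_\ell=\frac{3\rho R^2}{4\pi(\ell+1)}\,,\quad k_\ell=\frac{3\gamma(\ell-1)(\ell+2)}{4\pi R}\ .
\label{kl}
\end{equation}
In turbulence their damping is much larger than in a quiescent liquid \cite{Riviere1}. We assume for now only that it is passive.
\end{itemize}

The first term in Eq.~(\ref{D0}) is the bulk viscosity considered by LLP, and the second is the thermal loss. To verify that the mode is passive, take $\re s\ge0$. Then $|sH|\le\sum_n w_n<1$, so $D_0$ is analytic and bounded. By the Cauchy--Schwarz inequality,
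\begin{equation}
\re H\ge(\re s)\sum_n\frac{w_n\tau_n^2}{|1+s\tau_n|^2}\ge(\re s)\,|H|^2\ .
\end{equation}
The real part of $H/(1-sH)$ equals $[\re H-(\re s)|H|^2]/|1-sH|^2$ and is therefore nonnegative.

The two stiffnesses are very different. For an air bubble of radius $0.5$~mm in water at atmospheric pressure, $k_0\approx10^5$~Pa whereas $k_2\approx140$~Pa.

\section{Sum rules for the absorbed power}
\label{sums}

Let $F$ be stationary, with zero mean and a spectrum normalized by $\langle F^2\rangle=\int_0^\infty\Phi\,d\omega$. The mean absorbed power is
\begin{equation}
\langle F\dot q\rangle=\int_0^\infty\Phi(\omega)\,\re G(i\omega)\,d\omega\ .
\label{power}
\end{equation}
For a passive mode $\re G$ is a positive harmonic function in the right half-plane. It is continuous up to the imaginary axis, and $G(s)\to0$ as $s\to+\infty$. Its Poisson representation for real $s>0$ is therefore
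\begin{equation}
G(s)=\frac2\pi\int_0^\infty\frac{s\,\re G(i\omega)}{s^2+\omega^2}\,d\omega\ .
\end{equation}
By Eq.~(\ref{mode}), $sG\to1/M$ as $s\to\infty$ and $G/s\to1/k$ as $s\to0$. Both limits can be taken under the integral by monotone convergence, and we obtain the two sum rules
\begin{subequations}\label{SR}
\begin{eqnarray}
\int_0^\infty\re G(i\omega)\,d\omega&=&\frac\pi{2M}\,,\label{SR1}\\
\int_0^\infty\frac{\re G(i\omega)}{\omega^2}\,d\omega&=&\frac\pi{2k}\ .\label{SR2}
\end{eqnarray}
\end{subequations}
The damping appears in neither of them.

Equations~(\ref{SR}) say that $d\nu=(2M/\pi)\,\re G\,d\omega$ is a probability measure under which $\zeta=\omega^{-2}$ has the mean value $M/k$. Let $\widehat\Phi(\zeta)$ be the smallest concave function that lies above $\Phi(\zeta^{-1/2})$. Jensen's inequality gives
\begin{equation}
\langle F\dot q\rangle=\frac\pi{2M}\int\Phi\,d\nu\le\frac\pi{2M}\,\widehat\Phi\Big(\frac Mk\Big)\ .
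\label{envelope}
\end{equation}

For bounded continuous $\Phi$ this bound cannot be improved. Indeed, $\widehat\Phi(M/k)$ is the supremum of the averages of $\Phi$ over two points $\zeta_1,\zeta_2>0$, with weights $\pi_1+\pi_2=1$ such that $\pi_1\zeta_1+\pi_2\zeta_2=M/k$. For any such choice consider
\begin{equation}
G(s)=\frac1M\sum_{j=1,2}\frac{\pi_j\,s}{s^2+\delta s+1/\zeta_j}\,,\qquad\delta>0\ .
\end{equation}
It has the prescribed $M$ and $k$. The function $D=1/G-Ms-k/s$ is rational and bounded for $\re s\ge0$, and has a positive real part on the imaginary axis. By the minimum principle the mode is passive. As $\delta\to0$ the measure $\nu$ concentrates at $\zeta_1$ and $\zeta_2$ with the weights $\pi_1$ and $\pi_2$, which proves the claim.

\section{Balance equations in the wall layer}
\label{bal}

We turn to a stationary plane flow with mean velocity $V(y)$ and mean shear $S=dV/dy$, where $y$ is the distance from the wall. The momentum flux is $P=\rho u_\tau^2$. The bubbles occupy the region $y_1<y<L$, with an arbitrary profile $C(y)$, and we write $V$ for $V(L)$ when no confusion can arise. To isolate the oscillations we compare with a reference flow, labelled r, which has the same $P$ and $C(y)$ but rigid bubbles. As in LLP, the parameters $\alpha$ and $\beta$ are the same in both flows. Since the balance equations are local in $y$, the two flows coincide below $y_1$.

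\subsection{Momentum balance}

With $W$ denoting the Reynolds stress, the momentum balance of Ref.~\cite{LLP} reads
\begin{equation}
P=\mu_{\rm eff}S+mW\,,\qquad m=\frac{1+(\alpha-1)C}{1-C}>0\,,
\label{mom}
\end{equation}
where $\mu_{\rm eff}=(1+5C/2)\mu$. We keep the viscous term for the moment.

\subsection{Energy balance}

Let $\epsilon$ be the dissipation per unit mass of liquid, and $\eB$ the power absorbed by the oscillations per unit volume of mixture. We define
\begin{equation}
a(y)\equiv\frac{\eB}{C\rho\epsilon}=\frac1{\rho\epsilon}\sum_{\rm modes}\langle F\dot q\rangle\ .
\label{adef}
\end{equation}
The balance between production and losses is written as
\begin{equation}
WS=\rho(1-C)\epsilon+\theta\,\eB\,,\quad \rho(1-C)\epsilon=W\,h(W,y)\ .
\label{energy}
\end{equation}
The function $h$ specifies the closure. The factor $\theta$, with $0\le\theta\le1$, is the fraction of the absorbed power that adds to the load on the energy-containing eddies. The LLP closure is the case
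\begin{equation}
\theta=1\,,\qquad h=\frac1{\kappa y}\sqrt{\frac W{\rho(1-C)(1-\beta C)^3}}\,,
\label{hLLP}
\end{equation}
where $\kappa\approx0.4$ is the von K\'arm\'an constant. With this closure Eq.~(\ref{adef}) coincides with $A/b$. We allow any $h$ that does not decrease with $W$. This includes the viscous correction of Ref.~\cite{polymer}, which adds to $h$ a term independent of $W$.

For every such closure, wherever $W$ and $W_{\rm r}$ are positive,
\begin{equation}
S_{\rm r}\le S\le S_{\rm r}\Big[1+\frac{aC}{1-C}\Big]\ .
\label{compare}
\end{equation}
To see this, divide Eq.~(\ref{energy}) by $W$:
\begin{equation}
S=h(W,y)\Big[1+\frac{\theta aC}{1-C}\Big]\,,\quad S_{\rm r}=h(W_{\rm r},y)\ .
\label{Sh}
\end{equation}
If $S<S_{\rm r}$, then $W>W_{\rm r}$ by Eq.~(\ref{mom}), and Eq.~(\ref{Sh}) gives $S\ge S_{\rm r}$, a contradiction. Hence $S\ge S_{\rm r}$ and $W\le W_{\rm r}$. It follows that $h(W,y)\le S_{\rm r}$, which is the upper bound. No assumption about the Reynolds number was used.

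In the log-layer the viscous stress is negligible and $W=W_{\rm r}$, so for $\theta=1$ the upper bound is an equality. To leading order in $C$ we have there $\epsilon=u_\tau^3/(\kappa y)$, and the velocity gained through the oscillations is
\begin{equation}
\Delta V^+\equiv\frac{V-V_{\rm r}}{u_\tau}=\frac1\kappa\int_{y_1}^LC(y)\,a(y)\,\frac{dy}y\ .
\label{dV}
\end{equation}
For $\theta<1$ the right-hand side is an upper bound. We measure the drag reduction due to the oscillations by the relative decrease of the friction coefficient at equal $P$,
\begin{equation}
\DR_{\rm osc}=1-(V_{\rm r}/V)^2\ .
\end{equation}
For constant $a$ and $C$, and $L/y_1\to\infty$, this gives the term $2aC$ of Eq.~(\ref{LLP}). The remaining terms of Eq.~(\ref{LLP}) come from $S_{\rm r}$.

\section{Drag reduction by oscillating bubbles}
\label{drag}

It remains to specify the forcing. We treat it as locally stationary at each $y$ and as unaffected by the oscillation itself, and we work to leading order in $C$. The contributions of the modes add, $a=a_0+\sum_{\ell\ge2}a_\ell$.

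\subsection{Drag reduction with radial oscillations}

In the log-layer the only scales of pressure and time are $P$ and $y/u_\tau$. The similarity hypothesis that yields the log-law then fixes the spectrum of the pressure felt by a bubble:
\begin{equation}
\Phi(\omega;y)=P^2\,\frac y{u_\tau}\,f(z)\,,\qquad z=\frac{\omega y}{u_\tau}\ .
\label{similar}
\end{equation}
We need only two numbers characterizing $f$,
\begin{equation}
I=\int_0^\infty zf(z)\,dz\,,\qquad J=\sup_z z^2f(z)\ .
\end{equation}
We assume that they are finite. This is so for the usual scaling laws: $f\sim z^{-1}$ at small $z$ from attached eddies, and at large $z$ either $f\sim z^{-3}$ along fluid paths or $f\sim z^{-7/3}$ if small eddies sweep past the bubble. The upper bounds below remain valid if the true spectrum is smaller than (\ref{similar}), for example because of a cutoff.

Substituting Eqs.~(\ref{power}) and (\ref{similar}) into Eq.~(\ref{adef}), with $\rho\epsilon=Pu_\tau/(\kappa y)$, we find
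\begin{equation}
a_0(y)=\kappa P\int_0^\infty\big[z^2f(z)\big]_{z=\omega y/u_\tau}\,\frac{\re G_0(i\omega)}{\omega^2}\,d\omega\ .
\label{a0}
\end{equation}
The weight in this integral is exactly the one in the sum rule (\ref{SR2}). Replacing $z^2f$ by its supremum and using $k_0>\bar p$ gives
\begin{equation}
a_0(y)\le\frac\pi2\,\kappa J\,\frac P{\bar p}\ .
\label{radbound}
\end{equation}
This holds at every height, for bubbles of any size and any gas.

Next we integrate Eq.~(\ref{a0}) over $\ln y$ for a given bubble. The integrand is nonnegative, so the integrations can be interchanged. At fixed $\omega$ we have $dy/y=dz/z$, and the inner integral equals $I$ for every $\omega$. Using Eq.~(\ref{SR2}) once more,
\begin{equation}
\int_0^\infty a_0(y)\,\frac{dy}y=\frac\pi2\,\kappa I\,\frac P{k_0}\ .
\label{radsum}
\end{equation}
The viscosity, the heat conduction and the inertia have all dropped out. They determine the height at which a bubble absorbs energy, but have no influence on the integral.

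Equation~(\ref{radsum}) shows that $a_0$ cannot be a nonzero constant. For a size distribution that does not depend on $y$, and $C(y)\le C_{\max}$, Eq.~(\ref{dV}) gives
\begin{equation}
\Delta V^+\le\frac\pi2\,I\,C_{\max}\,\frac P{\bar p}\,,
\label{dVrad}
\end{equation}
however wide the log-layer is. Thus radial oscillations shift the log-law by a bounded amount and leave its asymptotic slope unchanged. Since $V_{\rm r}/u_\tau$ grows like $\kappa^{-1}\ln L$, their drag reduction at fixed $P/\bar p$ tends to zero with increasing Reynolds number. The combination $CP/\bar p$ is the squared ratio of $u_\tau$ to the isothermal sound speed $(\bar p/\rho C)^{1/2}$ of the mixture.

We can also say how much of the sum rule an actual gas bubble realizes. Suppose that $\gamma/R\ll\bar p$, and that inertia and viscosity are negligible at the frequencies of the eddies. Then $G_0=s(1-sH)/\bar p$, and
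\begin{equation}
\frac{\re G_0(i\omega)}{\omega^2}=\frac1{\bar p}\sum_n\frac{w_n\tau_n}{1+\omega^2\tau_n^2}\ .
\end{equation}
The integral of this expression is the fraction $\sum_nw_n=1-1/\Gamma$ of Eq.~(\ref{SR2}). The rest sits at the acoustic resonance, which for $y\ge R$ lies at $z\ge(3\Gamma\bar p/P)^{1/2}\gg1$. For uniform $C$ and $y_1/u_\tau\ll\tau_1\ll L/u_\tau$ the shift therefore approaches
\begin{equation}
\Delta V^+=\frac\pi2\Big(1-\frac1\Gamma\Big)I\,C\,\frac P{\bar p}\ .
\end{equation}

For water at atmospheric pressure and $u_\tau=0.3$~m/s we have $P/\bar p=9\times10^{-4}$. Equation~(\ref{radbound}) then reads $a_0\le5.7\times10^{-4}J$, and the fitted value $a=2.5$ would require $J\gtrsim4400$. Now $z^2f$ is the product of the pressure variance per unit of $\ln\omega$, in units of $P^2$, and the frequency in units of $u_\tau/y$. In single-phase flow the entire variance is of order $10P^2$ \cite{Jimenez}. Allowing 10 for each factor gives $J\sim100$ and $a_0\lesssim0.06$. This last step is an estimate, because we know of no measurement of $f$ along bubble paths. It leaves a margin of a factor of forty.

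\subsection{Drag reduction with shape oscillations}

A shape mode is driven by eddies of about the size of the bubble. For $d$ in the inertial range the natural time unit and Weber number are
\begin{equation}
t_d=\epsilon^{-1/3}d^{2/3}\,,\qquad \We=2\rho\,\epsilon^{2/3}d^{5/3}/\gamma\ .
\end{equation}
In this time unit the eigenfrequency is given by
\begin{equation}
\Omega_\ell^2=\frac{k_\ell t_d^2}{M_\ell}=\frac{16(\ell-1)(\ell+1)(\ell+2)}{\We}\ .
\end{equation}
We write $F=M_\ell T/t_d^2$. By Kolmogorov similarity the dimensionless force $T$ has a spectrum $\varphi_\ell(x)$, with $x=\omega t_d$, that does not depend on $\We$. This independence was tested in Ref.~\cite{Riviere1}.

Equation~(\ref{kl}) gives $M_\ell/t_d^3=3\rho\epsilon/[16\pi(\ell+1)]$. Summing Eq.~(\ref{envelope}) over the $2\ell+1$ modes,
\begin{equation}
a_\ell=\frac3{32}\,\frac{2\ell+1}{\ell+1}\int\varphi_\ell\,d\nu\le\frac3{32}\,\frac{2\ell+1}{\ell+1}\,\widehat\varphi_\ell(\Omega_\ell^{-2})\ .
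\label{al}
\end{equation}
In contrast to Eq.~(\ref{radbound}), there is no small prefactor.

The deformation is dominated by $\ell=2$, for which $\Omega_2^2=192/\We$. For these modes Refs.~\cite{Riviere1,Riviere2} report that simulations at $0.27\le\We\le2.9$, at a bubble Reynolds number of 124, are described by
\begin{subequations}\label{input}
\begin{eqnarray}
&&\ddot q+\Lambda\dot q+\Omega_2^2\,q=T\,,\\
&&\langle T(t)T(0)\rangle=\sigma^2(1+\lambda|t|)\,e^{-\lambda|t|}\,,\\
&&\sigma=20\,,\quad\lambda=2^{5/3}\pi\approx9.97\,,\quad\Lambda=12\ .
\end{eqnarray}
\end{subequations}
We read their amplitudes in the orthonormal basis. None of these numbers involves a measurement of drag.

The absorbed power follows in closed form. The velocity $\dot q$ is the convolution of $T$ with a kernel whose Laplace transform is $g(s)=s/(s^2+\Lambda s+\Omega_2^2)$. Integrating this kernel against the correlation function,
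\begin{equation}
\langle T\dot q\rangle=\sigma^2\big[g(\lambda)-\lambda g'(\lambda)\big]=\frac{\sigma^2\lambda^2(2\lambda+\Lambda)}{(\lambda^2+\Lambda\lambda+\Omega_2^2)^2}\ .
\end{equation}
Since $a_2=5\langle T\dot q\rangle/(16\pi)$, we obtain
\begin{equation}
a_2=a_\infty\Big(\frac{\We}{\We+\We_*}\Big)^2\,,
\label{a2}
\end{equation}
with
\begin{eqnarray}
a_\infty&=&\frac{5\sigma^2(2\lambda+\Lambda)}{16\pi(\lambda+\Lambda)^2}\approx2.63\,,\nonumber\\
\We_*&=&\frac{192}{\lambda(\lambda+\Lambda)}\approx0.88\ .
\end{eqnarray}
The effect grows like $\We^2$ for stiff bubbles and becomes of order unity at $\We\sim1$. The location of this crossover agrees qualitatively with Ref.~\cite{vanGils}, although the definitions of $\We$ differ.

The damping $\Lambda$ was measured at a single Reynolds number, and the true damping may have memory. We therefore ask how large $a_2$ can be for \emph{any} passive damping, with the same forcing. The spectrum of $T$ is
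\begin{equation}
\varphi_2=\frac{4\sigma^2}{\pi\lambda}\,\psi\Big(\frac{\lambda^2}{x^2}\Big)\,,\qquad\psi(\xi)=\frac{\xi^2}{(1+\xi)^2}\ .
\end{equation}
The function $\psi$ satisfies $\psi\le\xi/4$, touches this line at $\xi=0$ and $\xi=1$, and is concave for $\xi>1/2$. Its smallest concave majorant is thus $\xi/4$ for $\xi\le1$ and $\psi$ itself for $\xi\ge1$. Equation~(\ref{al}) becomes
\begin{equation}
a_2\le\frac{5\sigma^2}{8\pi\lambda}\times
\begin{cases}\xi/4\,,&\xi\le1\,,\\[2pt] \xi^2/(1+\xi)^2\,,&\xi\ge1\,,\end{cases}
\label{a2bound}
\end{equation}
where $\xi=\lambda^2\We/192\approx\We/1.93$ and the prefactor is $7.98$. By Sect.~\ref{sums} this bound is optimal at every $\We$. Table~\ref{tab} compares it with Eq.~(\ref{a2}). For $0.3\le\We\le3$ they differ by less than a factor of two, so no revision of the damping law can raise $a_2$ by more than that.

\begin{table}
\caption{Absorption by the quadrupolar modes. The second and third columns are Eqs.~(\ref{a2}) and (\ref{a2bound}). The last is Eq.~(\ref{mono}) for $L\to\infty$, with $\We_1$ taken from the first column.}
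\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\We$ & $a_2$ & bound on $a_2$ & $\Delta V^+/C$\\
\hline
0.3 & 0.17 & 0.31 & 0.4\\
1 & 0.75 & 1.03 & 2.3\\
2 & 1.27 & 2.07 & 4.9\\
3 & 1.58 & 2.95 & 7.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The effect on the drag depends on how the bubble size varies across the layer. We consider two cases, both with uniform $C$ and $\theta=1$.

If all the bubbles have the same size, then $\We=\We_1(y_1/y)^{2/3}$ and $dy/y=-\frac32\,d\We/\We$. Equation~(\ref{dV}) integrates to
\begin{eqnarray}
\Delta V^+&=&\frac{3a_\infty C}{2\kappa}\Big[\Psi\Big(\frac{\We_1}{\We_*}\Big)-\Psi\Big(\frac{\We(L)}{\We_*}\Big)\Big]\,,\label{mono}\\
\Psi(w)&=&\ln(1+w)-\frac w{1+w}\ .\nonumber
\end{eqnarray}
This is again a bounded shift of the log-law, but it is now several times $C$.

If instead the size is set by breakup at each height \cite{Hinze}, then $\We$ is constant and $d\propto y^{2/5}$. In this case $a_2$ does not depend on $y$, and the slope $1/\kappa$ is multiplied by $1+a_2C$. We recover the form (\ref{LLP}), with its unknown parameter now determined:
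\begin{equation}
\DR\approx\Big[1-\alpha+3\beta+5.3\Big(\frac{\We}{\We+0.88}\Big)^2\Big]C\ .
\label{final}
\end{equation}
At the breakup threshold $\We\approx3$ \cite{Riviere1} we have $a_2\approx1.6$, with an upper bound of $3.0$, to be compared with the fitted value $2.5$. Only the order of magnitude is significant here. In particular, Eqs.~(\ref{LLP}) and (\ref{final}) refer to an infinitely wide log-layer, and a finite layer realizes the fraction $u_\tau\ln(L/y_1)/(\kappa V_{\rm r})$ of the effect.

\subsection{The largest attainable drag reduction}

Suppose that $a\le a_{\max}$ and $C\le C_{\max}$ throughout the layer. Integrating Eq.~(\ref{compare}) over $y$ gives
\begin{equation}
\DR_{\rm osc}\le1-\Big[1+\frac{a_{\max}C_{\max}}{1-C_{\max}}\Big]^{-2}
\label{ceiling}
\end{equation}
for every closure admitted in Sect.~\ref{bal}, at any Reynolds number. For the radial and quadrupolar modes of unbroken bubbles, $\We\le3$, Eqs.~(\ref{radbound}) and (\ref{a2bound}) give
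\begin{equation}
a_{\max}\approx2.95+\frac\pi2\,\kappa J\,\frac P{\bar p}\,,
\end{equation}
which is about 3 in the conditions considered above. This value does not depend on the size distribution or on the damping.

At $C_{\max}=4\%$ the limit (\ref{ceiling}) is about $21\%$. Reference~\cite{Verschoof} reports about $40\%$ at a mean gas fraction of $4\%$. Within the present framework, absorption by these two kinds of modes can explain that value only if the local gas fraction reaches at least twice the mean.

Finally, we can find the best placement of a given amount of gas, a question raised by LLP. Fix the equivalent film thickness $t_g=\int C\,dy$, and let $C_*$ be the profile equal to $C_{\max}$ for $y_1<y<y_2\equiv y_1+t_g/C_{\max}$ and zero beyond. For any admissible profile, $(C-C_*)(1/y-1/y_2)\le0$ at every $y$, while $\int(C-C_*)\,dy=0$. Hence $\int C\,dy/y\le\int C_*\,dy/y$, and Eq.~(\ref{dV}) gives
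\begin{equation}
\Delta V^+\le\frac{a_{\max}C_{\max}}\kappa\,\ln\Big(1+\frac{t_g}{C_{\max}\,y_1}\Big)\ .
\label{budget}
\end{equation}
For $y_2\le L$, equality holds when $C=C_*$, $a=a_{\max}$ and $\theta=1$. The gas is best packed next to the wall, and the return on additional gas is only logarithmic.

\section{Summary and Discussion}
\label{summary}

We have replaced the free parameter in the theory of drag reduction by bubble oscillations with a calculated function of the distance from the wall. The radial contribution is controlled by $P/\bar p$, and its integral across the log-layer is fixed by the static compressibility of the bubble alone. We estimate it to be negligible at atmospheric pressure, so the calculation does not support the radial mechanism proposed by LLP. The form of their result is nevertheless recovered from the shape oscillations of bubbles whose size is limited by breakup. The coefficient is then of the required order and has an explicit dependence on the Weber number.

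The two mechanisms can be separated experimentally by pressurizing the flow at fixed $C$, $R$ and $P$. The radial sum rule (\ref{radsum}) falls like $1/\bar p$, whereas Eq.~(\ref{a2}) does not change.

The results rest on different assumptions. Equations~(\ref{SR}) and (\ref{envelope}) are exact for any passive linear mode. Equations~(\ref{radbound}), (\ref{radsum}) and (\ref{al}) require in addition the similarity of the forcing. The numerical coefficients for $\ell=2$ inherit the accuracy of Eq.~(\ref{input}), which was obtained in isotropic turbulence and is extrapolated when $d$ approaches $y$. The modes $\ell\ge3$ are covered by Eq.~(\ref{al}) but are not included in our numbers.

The step from absorbed power to drag uses the balance equations, which are a closure and are not derived from the Navier--Stokes equations. The predictions (\ref{mono}) and (\ref{final}) adopt the LLP value $\theta=1$. When $d\ll y$, the shape modes draw on eddies whose energy was already on its way to dissipation, and $\theta$ may be considerably smaller. This would lower the predictions, while all the upper bounds would still hold. Mechanisms other than absorption lie outside these bounds. Examples are the change of the bubble wakes found in Ref.~\cite{Spandan}, the energy spent on breakup \cite{Meng}, and the formation of an air layer. Measurements of $\theta$ and of the spectrum $f$ would provide the most direct tests of the theory.

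\begin{thebibliography}{99}

\bibitem{Ceccio} S. L. Ceccio, Annu. Rev. Fluid Mech. {\bf 42}, 183 (2010).

\bibitem{Murai} Y. Murai, Exp. Fluids {\bf 55}, 1773 (2014).

\bibitem{Nikolaidou} L. Nikolaidou, A. R. Khojasteh, A. Laskari, T. van Terwisga and C. Poelma, ``Drag reduction regimes in air lubrication'', arXiv:2604.17636.

\bibitem{minute} V. S. L'vov, A. Pomyalov, I. Procaccia and V. Tiberkevich, Phys. Rev. Lett. {\bf 94}, 174502 (2005).

\bibitem{Taylor} G. I. Taylor, Proc. R. Soc. London A {\bf 226}, 34 (1954).

\bibitem{Legner} H. H. Legner, Phys. Fluids {\bf 27}, 2788 (1984).

\bibitem{LLP} T. S. Lo, V. S. L'vov and I. Procaccia, Phys. Rev. E {\bf 73}, 036308 (2006); arXiv:nlin/0511006.

\bibitem{Kitagawa} A. Kitagawa, K. Hishida and Y. Kodama, Exp. Fluids {\bf 38}, 466 (2005).

\bibitem{RMP} I. Procaccia, V. S. L'vov and R. Benzi, Rev. Mod. Phys. {\bf 80}, 225 (2008).

\bibitem{vanGils} D. P. M. van Gils, D. Narezo Guzman, C. Sun and D. Lohse, J. Fluid Mech. {\bf 722}, 317 (2013).

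\bibitem{Verschoof} R. A. Verschoof, R. C. A. van der Veen, C. Sun and D. Lohse, Phys. Rev. Lett. {\bf 117}, 104502 (2016).

\bibitem{Spandan} V. Spandan, R. Verzicco and D. Lohse, J. Fluid Mech. {\bf 849}, R3 (2018).

\bibitem{Risso} F. Risso and J. Fabre, J. Fluid Mech. {\bf 372}, 323 (1998).

\bibitem{Riviere1} A. Rivi\`ere, K. Abahri and S. Perrard, ``Bubble shape oscillations in a turbulent environment'', arXiv:2407.16545.

\bibitem{Riviere2} A. Rivi\`ere and S. Perrard, ``Bubble breakup probability in turbulent flows'', arXiv:2403.08684.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\em Statistical Physics, Part 1} (Pergamon, Oxford, 1980), Sec.~123.

\bibitem{Bernland} A. Bernland, A. Luger and M. Gustafsson, J. Phys. A {\bf 44}, 145205 (2011).

\bibitem{Purcell} E. M. Purcell, Astrophys. J. {\bf 158}, 433 (1969).

\bibitem{Langley} R. S. Langley, J. Sound Vib. {\bf 333}, 927 (2014).

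\bibitem{Plesset} M. S. Plesset and A. Prosperetti, Annu. Rev. Fluid Mech. {\bf 9}, 145 (1977).

\bibitem{Prosperetti} A. Prosperetti, J. Fluid Mech. {\bf 222}, 587 (1991). Equation~(\ref{gas}) is the standard linear result, with $3(\eta\coth\eta-1)/\eta^2$, $\eta^2=sR^2/\chi$, expanded in partial fractions.

\bibitem{Lamb} H. Lamb, {\em Hydrodynamics}, 6th ed. (Cambridge U. P., Cambridge, 1932).

\bibitem{polymer} V. S. L'vov, A. Pomyalov, I. Procaccia and V. Tiberkevich, Phys. Rev. Lett. {\bf 92}, 244503 (2004).

\bibitem{Jimenez} J. Jim\'enez and S. Hoyas, J. Fluid Mech. {\bf 611}, 215 (2008).

\bibitem{Hinze} J. O. Hinze, AIChE J. {\bf 1}, 289 (1955).

\bibitem{Meng} J. C. S. Meng and J. S. Uhlman, in {\em Proceedings of the International Symposium on Seawater Drag Reduction} (Newport, RI, 1998).

\end{thebibliography}
\end{document}
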